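\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact conditions for measuring one quantity without shifting the mean value of a non-commuting quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantity $A$ is measured without bias, and a bounded quantity $B$, whose spectrum has ends $b_\pm$, is measured next. A Gaussian detector of $A$ shifts the mean value of $B$ unless the operators commute. We allow an arbitrary first detector, in any dimension, and prove the following.
(1) The Arthurs--Goodman uncertainty relation has a converse. A single inequality is necessary and sufficient for a bound on the noise of the first result and a mean value of the second, both prescribed for all states, to be realized by one detector.
(2) The least added variance at which the mean value of $B$ is unshifted in every state is exactly
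$\sigma_0^2=\sup_\psi|\langle[A,B]\rangle|^2/[4\langle(b_+-B)(B-b_-)\rangle]$.
If $b_\pm$ are not eigenvalues, (1) and (2) hold up to an arbitrarily small shift.
(3) In finite dimension, $\sigma_0$ is finite if and only if $A$ has no matrix element between the highest and lowest eigenspaces of $B$. If this block of $A$ has norm $g$, the least worst-case shift at added variance $\sigma^2$ is $(b_+-b_-)g^2/(4\sigma^2)+O(\sigma^{-4})$.
We apply the results to spins and to a particle in a lattice, and describe a possible three-level experiment.
\end{abstract}
\maketitle

This work is motivated by Moiseyev's study of two successive measurements, first of $A$ and then of $B$, with Gaussian Kraus operators \cite{Moiseyev} (see also Ref.~\cite{JM}). He showed that the first pointer reproduces $\langle A\rangle$ at every measurement strength, whereas the mean of the second pointer can deviate from $\langle B\rangle$. Non-commutativity is necessary for a deviation, and the pair $x,p$ shows that it is not sufficient. That analysis concerns one family of detectors, so it does not tell how much of the deviation is forced by quantum mechanics. Our aim is to answer this question for all unbiased detectors.

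Several necessary conditions are known. The noises of an unbiased joint measurement obey the relation of Arthurs and Goodman, Ishikawa, and Ozawa \cite{AG}, recently refined in Ref.~\cite{Kimura}. Janssens derived state-independent bounds that are attained for particular observables \cite{Janssens}. Related bounds involving unsharpness or conservation laws are given in Refs.~\cite{MI,MML}. Tight trade-offs are known when the input state is fixed \cite{Branciard}, and when disturbance is quantified by a fidelity \cite{Ogo,Ohst}. On the side of existence, the closest work is that of Heinosaari and Wolf \cite{HW}. Building on an example of Arveson \cite{Arveson}, they showed that non-disturbance does not require commutativity, and that it can be decided for two given measurements by a semidefinite program.

Here only $A$ and $B$ are given, and one detector has to work for all input states. \emph{We will show that the uncertainty relation, combined with the boundedness of $B$, is the only obstruction.} The necessity of our condition follows from Ref.~\cite{AG}. Its sufficiency, and the exact threshold and optimal weak-measurement law that follow from it, are to our knowledge new.

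We begin with the definitions. The operator $A$ is self-adjoint, possibly unbounded, with domain $\mathcal D$ in a Hilbert space $\mathcal H$. The operator $B$ is bounded, self-adjoint, and not a multiple of the identity. Unless stated otherwise we choose its origin and unit so that $b_\pm=\pm1$. Angular brackets denote expectation values in a vector $\psi\in\mathcal D$. Mixed states follow by averaging.

A detector consists of an isometry $V:\mathcal H\to\mathcal H\otimes\mathcal K$ and a self-adjoint pointer $Q$ on the apparatus space $\mathcal K$. Every completely positive instrument with a real outcome $a$ has this form \cite{Ozawa84}. We write $Q$ and $B$ also for $1\otimes Q$ and $B\otimes1$. The detector is \emph{unbiased} if, for every state in $\mathcal D$, the outcome has finite variance and mean $\langle A\rangle$. By polarization, $V^\dagger QV=A$ on $\mathcal D$. The variance of $a$ then exceeds that of $A$ by
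\begin{equation}
\nu(\psi)=\|QV\psi\|^2-\|A\psi\|^2=\|(QV-VA)\psi\|^2 .
\end{equation}
We say that the noise is at most $\sigma$ if $\nu(\psi)\le\sigma^2\|\psi\|^2$ on $\mathcal D$. A subsequent unbiased measurement of $B$, of any strength, gives an outcome $b$ with mean
\begin{equation}
\bar b=\langle T\rangle,\qquad T=V^\dagger BV,\qquad -1\le T\le1 .
\end{equation}
The worst-case shift of the mean is $\|T-B\|$. We denote by $\delta(\sigma)$ its infimum over all unbiased detectors with noise at most $\sigma$.

The detector of Ref.~\cite{Moiseyev} has Kraus operators $(2\lambda_A/\pi)^{1/4}e^{-\lambda_A(a-A)^2}$. It adds the variance $\sigma^2=1/(4\lambda_A)$, twice which is printed there, and gives
\begin{equation}
T=\int\Gamma(t)\,e^{itA}Be^{-itA}\,dt ,
\label{gauss}
\end{equation}
where $\Gamma$ is the centered normal density of variance $\lambda_A$. For bounded $A$ its shift is therefore
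\begin{equation}
\|T-B\|=\frac{\|[A,[A,B]]\|}{8\sigma^2}+O(\sigma^{-4}).
\label{gaussweak}
\end{equation}
If $T=B$ in Eq.~(\ref{gauss}), the bounded function $h(t)=\langle e^{itA}Be^{-itA}\rangle$ is unchanged by $N$ convolutions with $\Gamma$. Then $|h'|\le\|(\Gamma^{*N})'\|_1\to0$, and $B$ commutes with every $e^{itA}$. Thus a Gaussian detector shifts every bounded non-commuting $B$, however weak the measurement is (compare Ref.~\cite{BS}).

\textit{Can another detector remove the shift, and if so, what is the least noise it has to add?}

\subsubsection{General sequential measurements: an arbitrary unbiased detector of A followed by a detector of B}

We first recall the necessary condition. Put
\begin{equation}
c_T(\psi)=\operatorname{Im}\langle A\psi|T\psi\rangle=\frac{1}{2i}\langle[A,T]\rangle .
\end{equation}
For unbounded $A$ this defines the last expression. Let $\xi=(QV-VA)\psi$ and $\zeta=(BV-VT)\psi$. Then
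\[
\langle\xi|\zeta\rangle=\langle QV\psi|BV\psi\rangle-\langle A\psi|T\psi\rangle .
\]
The first term is real, because $Q$ and $B$ act on different factors. The Schwarz inequality gives the relation of Ref.~\cite{AG},
\begin{equation}
c_T(\psi)^2\le\nu(\psi)\,\langle V^\dagger B^2V-T^2\rangle .
\label{AG}
\end{equation}
Let $n$ be any non-negative quadratic form on $\mathcal D$, which serves as a noise budget. An example is $n(\psi)=\sigma^2\|\psi\|^2$. Since $B^2\le1$, every detector with $\nu\le n$ satisfies
\begin{equation}
c_T(\psi)^2\le n(\psi)\,\langle\psi|1-T^2|\psi\rangle\quad\text{for all }\psi\in\mathcal D .
\label{main}
\end{equation}

We now prove the converse. Suppose that a form $n$ and an operator $-1\le T\le1$ obey Eq.~(\ref{main}), and define
\[
R_\pm=\sqrt{(1\pm T)/2},\qquad S=2R_+R_-=\sqrt{1-T^2}.
\]
The detector is built in three steps.

The first step turns the separate inequalities (\ref{main}), one for each state, into a single linear map $L:\mathcal D\to\mathcal H$ with
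\begin{equation}
\|L\psi\|^2\le n(\psi),\qquad
\operatorname{Im}\langle L\psi|S\psi\rangle=-c_T(\psi).
\label{L}
\end{equation}
We use the degree-one case of Rosenblum's operator Fej\'er--Riesz theorem \cite{Rosenblum}. It states that if $M_0,M_1$ are bounded operators on a Hilbert space $\mathcal G$ and
\[
M(\theta)=M_0+e^{i\theta}M_1+e^{-i\theta}M_1^\dagger\ge0
\]
for all real $\theta$, then there are bounded $G_0,G_1$ on $\mathcal G$ with
\[
M(\theta)=(G_0+e^{i\theta}G_1)^\dagger(G_0+e^{i\theta}G_1).
\]

Write $s(\psi)=\|S\psi\|^2$. Let $\mathcal G$ be the completion of $\mathcal D$, modulo null vectors, in the seminorm $\sqrt{n+s}$. We keep the symbol $\psi$ for its image in $\mathcal G$. Equation~(\ref{main}) gives $|c_T|\le(n+s)/2$, so the Hermitian forms $n$, $s$ and $c_T$ define bounded operators on $\mathcal G$. It also shows that
\begin{equation}
n\cos^2\tfrac\theta2+2c_T\cos\tfrac\theta2\sin\tfrac\theta2+s\sin^2\tfrac\theta2\ge0 .
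\label{trig}
\end{equation}
The left side is a trigonometric polynomial of degree one in $\theta$. By the theorem it equals
\[
\|(G_0+e^{i\theta}G_1)\psi\|^2=\|\cos\tfrac\theta2\,X\psi+\sin\tfrac\theta2\,Y\psi\|^2,
\]
where $X=G_0+G_1$ and $Y=i(G_1-G_0)$. Comparison with Eq.~(\ref{trig}) yields
\[
\|X\psi\|^2=n,\quad\|Y\psi\|^2=s,\quad\operatorname{Re}\langle X\psi|Y\psi\rangle=c_T .
\]
Since $\|Y\psi\|=\|S\psi\|$, the rule $US\psi=Y\psi$ defines an isometry on $S\mathcal D$. Extend it by continuity, and by zero on the orthogonal complement, to a contraction $U:\mathcal H\to\mathcal G$. Set $L=iU^\dagger X$. Then $\|L\psi\|\le\|X\psi\|$ and $\langle L\psi|S\psi\rangle=-i\langle X\psi|Y\psi\rangle$, which proves Eq.~(\ref{L}).

The second step constructs the pointer. On $\mathcal D$ let
\begin{equation}
Z_\pm=R_\pm A\pm R_\mp L .
\end{equation}
Since $R_\pm$ commute and $R_+^2+R_-^2=1$,
\begin{gather}
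\|Z_+\psi\|^2+\|Z_-\psi\|^2=\|A\psi\|^2+\|L\psi\|^2,\label{second}\\
2\langle Z_\pm\psi|R_\pm\psi\rangle=\langle A\rangle\pm\big(\langle A\psi|T\psi\rangle+\langle L\psi|S\psi\rangle\big).\label{first}
\end{gather}
By Eq.~(\ref{L}), the right side of Eq.~(\ref{first}) is real. Polarization then gives
\begin{equation}
\langle Z_\pm\chi|R_\pm\psi\rangle=\langle R_\pm\chi|Z_\pm\psi\rangle,\qquad\chi,\psi\in\mathcal D .
\label{sym}
\end{equation}
Let $\Pi_\pm$ project on the closure $\mathcal H_\pm$ of $R_\pm\mathcal D$, and define
\begin{equation}
A_\pm R_\pm\psi=\Pi_\pm Z_\pm\psi .
\end{equation}
If $R_\pm\psi=0$, Eq.~(\ref{sym}) gives $\Pi_\pm Z_\pm\psi=0$, so this definition is consistent. The same equation shows that $A_\pm$ is symmetric, and it is densely defined in $\mathcal H_\pm$. We apply Naimark's doubling argument \cite{AkhGl}. The operator $A_\pm\oplus(-A_\pm)$ has equal deficiency indices, so it has a self-adjoint extension $Q_\pm$ on $\mathcal K_\pm=\mathcal H_\pm\oplus\mathcal H_\pm$. We identify $\mathcal H_\pm$ with the first summand and take
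\[
\mathcal K=\mathcal K_+\oplus\mathcal K_-,\qquad Q=Q_+\oplus Q_- .
\]

The third step fixes the outgoing state. Choose unit vectors $\phi_\pm$ with $\langle\phi_\pm|B|\phi_\pm\rangle=\pm\eta$. This is possible for every $0\le\eta<1$, and for $\eta=1$ if $\pm1$ are eigenvalues of $B$. Put
\begin{equation}
V\psi=\phi_+\otimes R_+\psi+\phi_-\otimes R_-\psi ,
\label{V}
\end{equation}
with $R_\pm\psi$ placed in $\mathcal K_\pm$. These two spaces are orthogonal, so $V$ is an isometry and
\[
V^\dagger BV=\eta(R_+^2-R_-^2)=\eta T .
\]
Adding the two equations (\ref{first}) gives $\langle QV\psi|V\psi\rangle=\langle A\rangle$, so the detector is unbiased. Finally, Eq.~(\ref{second}) gives
\[
\nu(\psi)=\sum_\pm\|\Pi_\pm Z_\pm\psi\|^2-\|A\psi\|^2\le\|L\psi\|^2\le n(\psi).
\]
We have proved the following statement.

\textit{Result 1. Let $-1\le T\le1$, let $n$ be a non-negative quadratic form on $\mathcal D$, and let $\pm1$ be eigenvalues of $B$. An unbiased detector of $A$ with $\nu\le n$ and $\bar b=\langle T\rangle$ in all states exists if and only if Eq.~(\ref{main}) holds. Without the eigenvalue assumption, Eq.~(\ref{main}) is still necessary, and it suffices to obtain $\bar b=\eta\langle T\rangle$ for every $0\le\eta<1$.}

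The detector (\ref{V}) makes an unsharp two-outcome measurement with Kraus operators $R_\pm$. Depending on the result, it measures $A_+$ or $A_-$ and prepares $\phi_+$ or $\phi_-$. Storing an outcome in the outgoing state is a standard device \cite{HW}; the factorization is what supplies the right $A_\pm$. In dimension $d<\infty$ no doubling is needed, and at most $2d$ Kraus operators occur.

We turn to the case of no shift. Write $c=c_B$ and define, with suprema over unit vectors in $\mathcal D$,
\begin{equation}
\sigma_0^2=\sup_\psi\frac{c(\psi)^2}{\langle1-B^2\rangle}
=\sup_\psi\frac{|\langle[A,B]\rangle|^2}{4\langle(b_+-B)(B-b_-)\rangle}.
\label{sigma0}
\end{equation}
Here $0/0$ is read as zero and a positive number divided by zero as infinity. The last expression does not depend on the origin and unit of $B$. If $\sigma\ge\sigma_0$, Result~1 applies with $T=B$. Conversely, suppose that detectors with noise at most $\sigma$ have $T\to B$ in norm. Then Eq.~(\ref{main}) passes to the limit for each fixed $\psi$, and $\sigma\ge\sigma_0$.

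\textit{Result 2. The least shift $\delta(\sigma)$ vanishes if and only if $\sigma\ge\sigma_0$. If $b_\pm$ are eigenvalues and $\sigma_0<\infty$, a detector with noise $\sigma_0$ leaves the mean value of $B$ exactly unchanged in every state.}

For comparison, Janssens' joint-measurement bound \cite{Janssens} gives $\sigma_0^2\ge\|[A,B]\|^2/(4\|1-B^2\|)$. This amounts to maximizing the numerator and the denominator of Eq.~(\ref{sigma0}) separately. It is finite whenever $A$ is bounded and $B^2\ne1$, although we will see that $\sigma_0$ can then be infinite.

Result~1 also gives the best uniform reduction $T=\eta B$ below the threshold. For $\sigma>0$ and $\eta\ge0$, Eq.~(\ref{main}) holds exactly when $\eta\le\eta_*$, where
\begin{equation}
\eta_*^{-2}=\sup_\psi\big[\langle B^2\rangle+c(\psi)^2/\sigma^2\big].
\label{eta}
\end{equation}
In particular, $\delta(\sigma)\le1-\eta_*$.

Next we determine when $\sigma_0$ is finite, and how the shift behaves in weak measurements when it is not. Let $A$ be bounded, and let $\pm1$ be isolated eigenvalues of $B$ with projectors $P_\pm$. Both assumptions hold in finite dimension. Put $P=P_++P_-$ and choose $\gamma>0$ with $1-B^2\ge\gamma(1-P)$. Let $\alpha$ be half the width of the spectrum of $A$, and set
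\[
g=\|P_+AP_-\|,\quad\kappa=\|[A,B]\|,\quad\sigma_1^2=\kappa^2/\gamma .
\]

For the upper bound let $C=[A,B]/2i$. We have $P_\pm CP_\pm=0$ and $P_+CP_-=iP_+AP_-$, so $\|PCP\|=g$. Moreover,
\[
C=PCP+(1-P)C+PC(1-P).
\]
For a unit vector with $q=\|(1-P)\psi\|$ it follows that
\[
|c(\psi)|\le g+\kappa q,\qquad\langle B^2\rangle\le1-\gamma q^2 .
\]
If $\sigma>\sigma_1$, the Schwarz inequality gives
\[
(g+\kappa q)^2\le\sigma^2\Big[\frac{g^2}{\sigma^2-\sigma_1^2}+\gamma q^2\Big].
\]
Hence $\eta_*^{-2}\le1+g^2/(\sigma^2-\sigma_1^2)$ by Eq.~(\ref{eta}). Since $1-(1+x)^{-1/2}\le x/2$ for $x\ge0$, we obtain $\delta(\sigma)\le g^2/[2(\sigma^2-\sigma_1^2)]$.

For the lower bound we use a coherence estimate of the kind found in Refs.~\cite{JanssensMaassen,Janssens}. Shift $A$ and $Q$ by a common constant so that $\|A\|=\alpha$. This changes neither $\nu$ nor $g$, and it gives $\|QVu\|^2\le\sigma^2+\alpha^2$ for every unit vector $u$. Let $F_\pm\ge0$ be system operators with $F_++F_-=1$. They commute with $Q$, so for unit vectors $u_\pm$,
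\[
\langle u_+|A|u_-\rangle=\langle QVu_+|F_+Vu_-\rangle+\langle F_-Vu_+|QVu_-\rangle .
\]
Therefore
\begin{equation}
\frac{|\langle u_+|A|u_-\rangle|}{\sqrt{\sigma^2+\alpha^2}}\le\|F_+Vu_-\|+\|F_-Vu_+\| .
\label{coh}
\end{equation}
Take $F_\pm=(1\pm B)/2$ and $u_\pm$ in the range of $P_\pm$. Because $F_\pm^2\le F_\pm$,
\[
\|F_\pm Vu_\mp\|^2\le\tfrac12\langle u_\mp|1\pm T|u_\mp\rangle\le\tfrac12\|T-B\| .
\]
The supremum over $u_\pm$ gives $g^2\le2(\sigma^2+\alpha^2)\|T-B\|$.

\textit{Result 3. Let $A$ be bounded and let $\pm1$ be isolated eigenvalues of $B$. Then}
\begin{equation}
\frac{g^2}{2(\sigma^2+\alpha^2)}\le\delta(\sigma)\le\frac{g^2}{2(\sigma^2-\sigma_1^2)},
\label{law}
\end{equation}
\textit{where the upper bound requires $\sigma>\sigma_1$. Thus $\delta(\sigma)=g^2/(2\sigma^2)+O(\sigma^{-4})$, and the shift can be removed at finite noise if and only if $P_+AP_-=0$.}

In the original units $\delta$ is multiplied by $(b_+-b_-)/2$. The Gaussian shift (\ref{gaussweak}) involves the whole double commutator, whereas the unavoidable shift depends, to leading order, on one block of $A$. For example, let $B$ be the total magnetization of $N$ spins $1/2$, and let $A$ be any sum of terms that each act on fewer than $N$ spins. No such term connects the two fully polarized states. Hence $g=0$, and $A$ can be measured with no shift.

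The criterion $P_+AP_-=0$ extends to several commuting quantities $B_1,\dots,B_r$ in finite dimension. Let $\beta\in\mathbb R^r$ run over their joint eigenvalues, with projectors $P_\beta$, and let the polytope $\Omega$ be the convex hull of these points. Suppose that a detector preserves all $r$ means, and let $u$ be a unit vector in the range of $P_\beta$. The joint distribution of the $B_i$ in $Vu$ has mean $\beta$, so it is supported on every face of $\Omega$ that contains $\beta$. Let $u'$ belong to $\beta'$, where $\beta$ and $\beta'$ lie in disjoint faces. Then $Vu$ and $Vu'$ lie in orthogonal subspaces that reduce $Q$, and $\langle u|A|u'\rangle=\langle Vu|QVu'\rangle=0$.

Conversely, assume that all such matrix elements vanish. Write each $\beta$ as a convex combination $\sum_vw_v(\beta)v$ of vertices, with positive weight on every vertex of the smallest face containing $\beta$. This is possible because $\beta$ is in the relative interior of that face. The overlap $\omega_{\beta\beta'}=\sum_v\sqrt{w_v(\beta)w_v(\beta')}$ vanishes only if the two smallest faces are disjoint. Put
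\[
R_v=\sum_\beta\sqrt{w_v(\beta)}\,P_\beta,\qquad
\tilde A=\sum_{\omega_{\beta\beta'}\ne0}\frac{P_\beta AP_{\beta'}}{\omega_{\beta\beta'}} .
\]
Then $\sum_vR_v^2=1$, $\sum_vv_iR_v^2=B_i$ and $\sum_vR_v\tilde AR_v=A$. The required detector applies the Kraus operators $R_v$, measures $\tilde A$, and prepares a joint eigenvector with eigenvalue $v$.

\textit{Result 4. In finite dimension, an unbiased detector of $A$ can preserve the means of commuting $B_1,\dots,B_r$ in all states if and only if $P_\beta AP_{\beta'}=0$ whenever $\beta$ and $\beta'$ lie in disjoint faces of $\Omega$.}

For the pair $B,B^2$ all the points lie on a parabola and are vertices. One recovers the known fact that preserving two moments forces $[A,B]=0$ \cite{HW}. Preserving the mean alone therefore has a cost, which is an increase in the variance of $B$. The detector (\ref{V}) with $\eta=1$ makes this variance as large as the mean allows, and in general it also disturbs $A$.

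The cost can be made small at larger noise. Operate a detector with $T=B$ and noise $\sigma_0$ only with probability $p$, and report $a/p$. Otherwise do nothing and report zero. Both means remain exact, and the average state changes by at most $p$ in trace distance. For $\|A\|=\alpha$ the added variance is at most $\sigma^2=(\sigma_0^2+\alpha^2)/p$. The change of the whole state is then $O(\sigma^{-2})$, as for a Gaussian detector, while the shift of $\langle B\rangle$ is zero.

Two remarks mark the limits of Result~1. First, the converse fails if the variance of $B$ is prescribed as well. Take spin $3/2$ with $\hbar=1$, the unscaled $B=J_z$, and $A=|\tfrac12\rangle\langle-\tfrac12|+\mathrm{h.c.}$ Require that the mean of $J_z$ be preserved and that its variance grow by at most $\tau^2$. Since $\|[A,J_z]\|=1$, the budgets $\sigma^2$ and $\tau^2$ are compatible with Eq.~(\ref{AG}) in all states when $\sigma^2\tau^2=1/4$. However, starting from $J_z=\mp\tfrac12$, the jump $\Delta$ of $J_z$ is an integer with mean zero. The sign of $J_z$ thus changes with probability at most $\overline{\Delta(\Delta\pm1)}/2\le\tau^2/2$. Equation~(\ref{coh}), with $F_\pm$ the projectors on the two signs, gives $\tau^2(\sigma^2+1)\ge1/2$. This excludes $\sigma^2\tau^2=1/4$ for every $\sigma>1$.

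Second, the threshold comes from the boundedness of $B$. Suppose that $B\ge0$ has the eigenvalue zero and is unbounded above. With probability $1-p$, measure $A$ sharply, report $a/(1-p)$, and prepare a ground state of $B$. With probability $p$, measure $B$ sharply, report zero, and prepare a state whose mean is $1/p$ times the value found. Both means are exact, and $\nu(\psi)=p\|A\psi\|^2/(1-p)$ tends to zero with $p$.

A simple application is a particle on an infinite lattice of spacing $\ell$. Let $A=x$ and $B=\cos k\ell$, where $k$ is the quasi-momentum, so that $B$ is proportional to the kinetic energy in the band. This is a one-particle version of the optical-lattice experiment suggested in Ref.~\cite{Moiseyev}. Here $|c|=\ell|\langle\sin k\ell\rangle|/2$ and $1-B^2=\sin^2k\ell$. We have $\langle\sin k\ell\rangle^2\le\langle\sin^2k\ell\rangle$, and wave packets that are narrow in $k$ approach equality. Equations~(\ref{sigma0}) and (\ref{eta}) give
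\begin{equation}
\sigma_0=\ell/2,\qquad\eta_*=\min(1,2\sigma/\ell).
\end{equation}
The position can therefore be read with a noise of half a lattice spacing, and no less, at an arbitrarily small change of the mean kinetic energy in all states. At the same noise a Gaussian detector multiplies $\langle B\rangle$ by $e^{-\ell^2/8\sigma^2}=e^{-1/2}$.

A second application is a spin $j$ with $A=J_x$ and $B=J_z$. For $j=1/2$ we have $g\ne0$, so a shift is unavoidable. For $j\ge1$, Eq.~(\ref{sigma0}) and a rotation about $z$ give
\[
\sigma_0^2=\sup_\psi\frac{\langle J_x\rangle^2}{4\langle j^2-J_z^2\rangle}.
\]
Represent the spin by $2j$ bosons in two modes $f_1,f_2$. Then $\langle J_x\rangle=\operatorname{Re}\langle f_1^\dagger f_2\rangle$ and $\langle j^2-J_z^2\rangle=\|f_1f_2\psi\|^2$. Inserting the total number operator between $f_1^\dagger$ and $f_2$ gives
\[
(2j-1)\langle J_x\rangle=\operatorname{Re}\langle(f_1^2+f_2^2)\psi|f_1f_2\psi\rangle .
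\]
In the modes $f_\pm=(f_1\pm if_2)/\sqrt2$ we have $f_1^2+f_2^2=2f_+f_-$, whose norm on $2j$ bosons is at most $2j$. This bounds $\sigma_0$ from above. The state with $J_x=j$ has $\langle J_z^2\rangle=j/2$ and bounds it from below. Together,
\begin{equation}
\sqrt{\frac{j}{4j-2}}\le\sigma_0\le\frac{j}{2j-1}.
\end{equation}
The threshold tends to $\hbar/2$ for large spins. At that noise a Gaussian detector again multiplies the mean by $e^{-1/2}$.

The case $j=1$ offers a possible experimental test. The states $\epsilon|0\rangle+\sqrt{(1-\epsilon^2)/2}\,(|1\rangle+|{-1}\rangle)$ give the ratio $1-\epsilon^2$, so $\sigma_0=1$. This is twice the bound of Ref.~\cite{Janssens}. An optimal detector, whose channel is of the type used in Refs.~\cite{Arveson,HW}, has the four Kraus operators
\begin{equation}
K_{m,a}=\frac{1}{\sqrt2}\,|m\rangle\Big(\langle m|+\frac{a}{\sqrt2}\langle0|\Big),\quad m,a=\pm1 .
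\end{equation}
Direct multiplication gives $\sum K^\dagger K=1$, $\sum aK^\dagger K=J_x$ and $\sum K^\dagger J_zK=J_z$. The added variance is $1-\langle J_x^2\rangle\le1$. One would apply this detector to a three-level atom, record $a$, and then measure $J_z$. For every preparation the two averages should equal $\langle J_x\rangle$ and $\langle J_z\rangle$. A Gaussian detector with the same noise would give $e^{-1/8}\langle J_z\rangle\approx0.88\langle J_z\rangle$ for the second average.

In conclusion, the effect of an unbiased measurement of $A$ on the mean value of a bounded $B$ is governed by the following conditions.
(1) The attainable noise budgets and second mean values are those allowed by Eq.~(\ref{main}), exactly if $b_\pm$ are eigenvalues and to arbitrary accuracy otherwise.
(2) The shift can be removed precisely when the noise reaches the threshold (\ref{sigma0}).
(3) In finite dimension the shift is unavoidable at every noise level if and only if $A$ connects the two extreme eigenspaces of $B$, and it then obeys Eq.~(\ref{law}).
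(4) For several commuting quantities, the extreme eigenspaces are replaced by disjoint faces of the convex hull of the joint spectrum.
We have not determined the attainable region when the variance of $B$ is also prescribed, or when the quantities to be protected do not commute with each other.

\end{document}
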